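\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\newtheorem{exmp}[remark]{\bf Example}

\title{Minimax redundancy of stationary Gaussian ARMA processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the leading term of the minimax redundancy, and of the minimax pointwise regret, of stationary Gaussian ARMA$(p,q)$ processes of bounded variance whose roots may approach the unit circle. For a sufficiently large variance bound, both equal $\kappa(p,q)\log n+O(\log\log n)$ with an explicit constant $\kappa(p,q)$. The classical cost of $\frac12\log n$ per parameter is correct if and only if $p\le1$ or $q\le5$, and $\kappa(p,p)$ grows like $p^2/8$. The proof rests on the fact that prediction from the finite past differs from prediction from the infinite past by a term of bounded rank. As an application, we obtain a lower bound for the accumulated squared prediction error that is quadratic in the order.
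\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Write $\D$ for the open unit disk and $\T$ for its boundary, and fix integers $p,q\ge0$. A Gaussian ARMA$(p,q)$ process with unit innovation variance is a real, centered, stationary Gaussian process $\{X_t:t\in\Z\}$ with spectral density $|h|^2$, where
\begin{equation}
h(z)=\frac{b(z)}{a(z)},\qquad a(z)=\prod_{i=1}^p(1-\alpha_iz),\qquad b(z)=\prod_{j=1}^q(1-\beta_jz),\qquad \alpha_i,\beta_j\in\D,
\label{eq:h}
\end{equation}
and $a,b$ have real coefficients. We call the $\alpha_i$ the AR roots and the $\beta_j$ the MA roots. They may vanish, coincide or cancel. For $V\in(1,\infty)$, let $\cA$ be the set of all such $h$ with $E[X_0^2]\le V$. Let $P_h$ and $f_h$ be the law and the density of $(X_0,\dots,X_{n-1})$. The minimax redundancy and the minimax pointwise regret of $\cA$ are
\begin{equation}
R_n:=\inf_Q\sup_{h\in\cA}D(P_h\Vert Q),\qquad
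R_n^*:=\inf_g\sup_{h\in\cA}\sup_{x\in\R^n}\log\frac{f_h(x)}{g(x)}.
\label{eq:R}
\end{equation}
Here $D$ is the Kullback--Leibler divergence, and $Q$ and $g$ range over probability laws and densities on $\R^n$. These quantities measure the logarithmic loss incurred by not knowing $h$, relative to a forecaster who knows $h$ and uses the exact finite predictor. Some bound on the variance is necessary, since $R_1=\infty$ if $p\ge1$ and $V=\infty$.

The aim of this paper is to find the growth of $R_n$ and $R_n^*$. For a regular family with $d$ parameters restricted to a compact set, both quantities are $(d/2)\log n+O(1)$; see Clarke and Barron \cite{CB} and Rissanen \cite{R96}. This rule underlies the minimum description length principle. For memoryless and Markov sources on a finite alphabet, it remains true on the whole parameter set (Xie and Barron \cite{XB}, Jacquet and Szpankowski \cite{JS}). ARMA processes were among its first applications. Rissanen \cite{R84,R86} showed that the cost $\frac12(p+q)\log n$ cannot be improved for almost every $h$, and Gerencs\'er \cite{Ge} showed that it is attained at fixed stable and invertible $h$; see also \cite{GR}.

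These results give no upper bound for $R_n$, because they are not uniform as roots approach $\T$. In fact, the $O(1)$ term contains the logarithm of the Fisher volume of the family, which is infinite already for MA(2): for a pair of roots $\beta,\bar\beta$, the volume element is proportional to $|\mathrm{Im}\,\beta|\,|1-\beta^2|^{-1}(1-|\beta|^2)^{-1}$. In online learning, polylogarithmic regret bounds have been proved with constants that depend on the distance of the MA roots from $\T$ \cite{GLS,TP}, or under the assumption that these roots are real \cite{RJR}. To our knowledge, it has remained open whether the rule of $\frac12\log n$ per parameter holds on all of $\cA$.

We show that in general it does not, and we find the correct constant. Put
\begin{equation}
\kappa=\kappa(p,q):=\frac p2+\frac12\max\Bigl\{q,\ \max_{1\le k\le p/2}k(2q-4k-1)\Bigr\},
\label{eq:kappa}
\end{equation}
where $k$ is an integer and the inner maximum is omitted if $p\le1$. Theorem \ref{thm:main} below states that, for $V>\binom{2q}{q}$,
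\[
\kappa\log n-O(1)\le R_n\le R_n^*\le\kappa\log n+O(\log\log n).
\]
The constant $\kappa$ exceeds $(p+q)/2$ exactly when $p\ge2$ and $q\ge6$.

The excess is caused by spectral lines placed inside a spectral zero. Putting $m=q-2k$ MA roots at $1$ produces noise with spectral density of order $\theta^{2m}$ near frequency $0$. The other $2k$ MA roots and $2k$ AR roots can produce, in the limit, $k$ sinusoids of bounded amplitude with frequencies of order $1/n$. Each frequency can then be estimated to within $n^{-m-3/2}$, so it has about $n^{m+1/2}$ distinguishable values. This combines two classical effects: the rate $n^{-3/2}$ for a frequency (Hannan \cite{Ha}) and the faster rates of regression at a spectral zero (Adenstedt \cite{Ad}). Ploberger and Phillips \cite{PP} found departures from Rissanen's count for trending data. Here, by contrast, every process is stationary with variance at most $V$.

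Most of the work lies in showing that no other arrangement of roots costs more. We start from the idea of Inoue \cite{In}, who turned the representation of finite predictors in \cite{IKP} into a closed form. For ARMA processes, the interaction of the past and the future has bounded rank, so the finite predictor is the infinite one plus a correction described by matrices whose size does not depend on $n$. In likelihood computations, such corrections go back to Newbold \cite{Ne} and Ljung and Box \cite{LB}. The entries of the matrices in \cite{In} blow up as roots approach $\T$, but their size stays the same. We use this to reduce the comparison of two ARMA laws to a comparison of their infinite predictors and a one-vector-at-a-time comparison of their covariance forms (Theorem \ref{thm:compare}). A count over clusters of roots then gives the metric entropy of $\cA$. The passage from entropy to regret follows standard lines; see \cite{HO,CL}.

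Section \ref{sec:2} collects notation and two basic estimates, and Section \ref{sec:3} proves the comparison theorem. Section \ref{sec:4} constructs partitions of $\cA$. The main theorem is stated in Section \ref{sec:5} and applied to squared prediction errors in Section \ref{sec:6}. The longer proofs are in the appendices.

\section{Preliminaries}\label{sec:2}

The letter $C$ denotes positive constants that depend only on $p,q,V$ and may change from line to line. We write $x\asymp y$ if $C^{-1}y\le x\le Cy$. For matrices, $\Vert\cdot\Vert$ is the operator norm and $\Vert\cdot\Vert_F$ the Frobenius norm. Let $\nu$ be normalized Lebesgue measure on $\T$ and $\Vert\cdot\Vert_2$ the norm of $L^2(\nu)$. We identify $u\in\R^n$ with the polynomial $u(z)=\sum_{t=0}^{n-1}u_tz^t$. The covariance matrix $T_h$ of $P_h$ then satisfies
\[
u^\top T_hu=\Vert uh\Vert_2^2.
\]
Shtarkov's identity \cite{Sh} gives $R_n^*=\log\int\sup_{h\in\cA}f_h(x)\,dx$. Clearly $R_n\le R_n^*$, and integrating out the last coordinate shows that $R_n^*\le R_{n+1}^*$.

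Let $B$ be the backward shift on sequences, and $S$ the $n\times n$ matrix with ones just below the diagonal and zeros elsewhere. Put $H_h:=h(S)$, a lower triangular matrix with unit diagonal. The entries of $H_h^{-1}$ below the diagonal are, up to sign, the infinite predictor coefficients. The next proposition is the form in which we use the bounded-rank property.

\begin{proposition}\label{prop:rank}
We have $T_h=H_hH_h^\top+K_h$, where $K_h$ is positive semidefinite and has rank at most $\max(p,q)$.
\end{proposition}

\begin{proof}[\bf Proof]
Write $a(B)X_t=b(B)\varepsilon_t$, where $\{\varepsilon_t\}$ is the innovation process. Let $\xi_t$ be the projection of $X_t$ on the closed span of $\{\varepsilon_s:s<0\}$. The vector $(X_t)_{0\le t<n}$ is the sum of the orthogonal vectors $H_h(\varepsilon_t)_{0\le t<n}$ and $(\xi_t)_{0\le t<n}$. Projecting the ARMA equation gives $a(B)\xi_t=0$ for $t\ge\max(p,q)$. Hence the covariance matrix $K_h$ of the second vector has the stated rank.
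\end{proof}

From here to the end of Section \ref{sec:4}, let $n\ge4$, and put
\[
r:=1-1/n,\qquad \delta(x):=\max(1-|x|,1/n),\quad |x|\le1.
\]
Since $a$ and $b$ are real, we have
\begin{equation}
|h(\varrho\zeta)|=\frac{\prod_j|\zeta-\varrho\beta_j|}{\prod_i|\zeta-\varrho\alpha_i|},\qquad \zeta\in\T,\ 0\le\varrho\le1.
\label{eq:mod}
\end{equation}
Each factor $|1-xz|$ is at least $1/n$ for $|x|\le1$ and $|z|\le r$. Therefore
\begin{equation}
|h(z)|\asymp|h(z')|\qquad\text{if }|z|,|z'|\le r\text{ and }|z-z'|\le C/n.
\label{eq:harnack}
\end{equation}
The same observation and the Hardy space estimate $|F(z)|\le(1-|z|^2)^{-1/2}\Vert F\Vert_2$ give
\begin{equation}
2^{-p}n^{-q}\le|h(r\zeta)|\le(Vn)^{1/2},\qquad h\in\cA,\ \zeta\in\T.
\label{eq:range}
\end{equation}

\begin{proposition}\label{prop:point}
For $h\in\cA$, $u\in\R^n$ and $\zeta\in\T$,
\begin{gather}
|u(\zeta)h(\zeta)|^2\le\Bigl(n+q+\sum_{i=1}^p\frac2{|\zeta-\alpha_i|}\Bigr)\Vert uh\Vert_2^2,
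\label{eq:point1}\\
|u(\zeta)|+\frac{|u'(\zeta)|}n\le\frac{Cn^{1/2}}{|h(r\zeta)|}\Vert uh\Vert_2.
\label{eq:point2}
\end{gather}
\end{proposition}

The proof is in Appendix \ref{app:A}.

\section{Comparison of two ARMA laws}\label{sec:3}

List the roots of $h$ as $x_1,\dots,x_{p+q}$, with the AR roots first. Primes refer to a second element $h'\in\cA$. We measure the discrepancy between $P_h$ and $P_{h'}$ by
\[
\rho(h,h'):=\bigl\Vert T_{h'}^{-1/2}T_hT_{h'}^{-1/2}-I_n\bigr\Vert_F.
\]
In general, a bound on the operator norm of this matrix loses a factor $\sqrt n$ when it is converted to a bound on $\rho$. Proposition \ref{prop:rank} removes this loss.

\begin{theorem}\label{thm:compare}
Let $0<\eta\le1$. Suppose that
\begin{gather}
|x_j-x_j'|^2\le\eta^2\min\{\delta(x_j),\delta(x_j')\}/n,\qquad 1\le j\le p+q,
\label{eq:c1}\\
\bigl|\Vert uh\Vert_2^2-\Vert uh'\Vert_2^2\bigr|\le\eta\Vert uh'\Vert_2^2,\qquad u\in\R^n.
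\label{eq:c2}
\end{gather}
Then $\rho(h,h')\le C\eta$.
\end{theorem}

\begin{proof}[\bf Proof]
The matrix $G:=H_{h'}^{-1}H_h$ is a product of $p+q$ factors
\[
(I_n-xS)(I_n-yS)^{-1}=I_n+(y-x)S(I_n-yS)^{-1},\qquad\{x,y\}=\{x_j,x_j'\}.
\]
We have $\Vert S(I_n-yS)^{-1}\Vert_F^2\le n\sum_{t<n}|y|^{2t}\le n/\delta(y)$. By (\ref{eq:c1}), each factor is within $\eta$ of $I_n$ in Frobenius norm. Hence $\Vert G-I_n\Vert_F\le(1+\eta)^{p+q}-1$ and $\Vert GG^\top-I_n\Vert_F\le C\eta$.

By Proposition \ref{prop:rank}, $T_{h'}^{-1/2}T_hT_{h'}^{-1/2}-I_n=M_1+M_2$, where
\[
M_1:=T_{h'}^{-1/2}H_{h'}(GG^\top-I_n)H_{h'}^\top T_{h'}^{-1/2},\qquad
M_2:=T_{h'}^{-1/2}(K_h-K_{h'})T_{h'}^{-1/2}.
\]
Since $H_{h'}H_{h'}^\top\le T_{h'}$, we have $\Vert M_1\Vert_F\le C\eta$. By (\ref{eq:c2}), $\Vert M_1+M_2\Vert\le\eta$, so $\Vert M_2\Vert\le C\eta$. The rank of $M_2$ is at most $2\max(p,q)$, and thus $\Vert M_2\Vert_F\le C\eta$.
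\end{proof}

\section{Partitions of the parameter set}\label{sec:4}

In this section $n=2^L$ with $L\ge2$. For every $h\in\cA$, fix a representation (\ref{eq:h}), a numbering of the roots, and an involution $j\mapsto\bar j$ of the indices. The involution preserves the AR indices, satisfies $x_{\bar j}=\overline{x_j}$, and fixes $j$ exactly when $x_j$ is real. We call $j$ \emph{upper} if $\mathrm{Im}\,x_j>0$.

The \emph{level} $l(x)$ of $x\in\D$ is the largest integer $l\le L$ with $\delta(x)\le2^{-l}$. The \emph{square} of $x$ is the square containing $x$ in a fixed grid of mesh $2^{-2-(l(x)+L)/2}$. Two elements of $\cA$ belong to the same \emph{cell} if they have the same involution and the same upper indices, and if each real or upper root has the same level and the same square in both. Within a cell,
\begin{equation}
|x_j-x_j'|\le\tfrac12\{\delta(x_j)/n\}^{1/2}\le\tfrac12\delta(x_j).
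\label{eq:cell}
\end{equation}
Since $|\zeta-rx|\ge\delta(x)$, it follows from (\ref{eq:mod}) that
\begin{equation}
|h(r\zeta)|\asymp|h'(r\zeta)|,\qquad\zeta\in\T.
\label{eq:cellmod}
\end{equation}

Choose a representative $h_*$ in each cell $\cC$, with AR roots $\alpha_i^*$. Let $\cN$ be the set of AR indices of level $L$, that is, those with $1-|\alpha_i^*|\le1/n$, and let $\cN_+$ be the set of upper indices in $\cN$. For $i\in\cN$, put $\zeta_i^*:=\alpha_i^*/|\alpha_i^*|$. We define the weight of $\cC$ by
\[
W(\cC):=\prod_{i\in\cN_+}\frac{n^{1/2}}{|h_*(r\zeta_i^*)|}.
\]
Each factor counts the distinguishable positions of a spectral line in an arc of length $1/n$. The next two lemmas are proved in Appendices \ref{app:B} and \ref{app:C}.

\begin{lemma}\label{lem:split}
There is $\eta_0=\eta_0(p,q,V)>0$ such that, for $0<\eta\le\eta_0$, every cell $\cC$ can be split into at most $(\eta^{-1}\log n)^CW(\cC)$ sets, on each of which $\rho\le C\eta^{1/2}$.
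\end{lemma}

\begin{lemma}\label{lem:count}
We have $\sum_{\cC}W(\cC)\le C(\log n)^Cn^\kappa$.
\end{lemma}

Together they bound the metric entropy of $\cA$.

\begin{theorem}\label{thm:entropy}
For $0<\eta\le1/2$, the set $\cA$ has a partition into at most $(\eta^{-1}\log n)^Cn^\kappa$ sets such that $\rho(h,h')\le\eta$ whenever $h$ and $h'$ belong to the same set.
\end{theorem}

\begin{proof}[\bf Proof]
Apply Lemma \ref{lem:split} with a small constant multiple of $\eta^2$ in place of $\eta$, and sum over the cells by Lemma \ref{lem:count}.
\end{proof}

\section{Closed-form expression for the redundancy constant}\label{sec:5}

Recall $R_n$ and $R_n^*$ from (\ref{eq:R}) and $\kappa$ from (\ref{eq:kappa}). The following is our main result. Its proof is in Appendix \ref{app:D}.

\begin{theorem}\label{thm:main}
Let $p,q\ge0$ and $V>\binom{2q}q$. Then, for $n\ge3$,
\[
\kappa(p,q)\log n-C\le R_n\le R_n^*\le\kappa(p,q)\log n+C\log\log n.
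\]
The upper bound holds for every $V\in(1,\infty)$.
\end{theorem}

The number $\binom{2q}q$ is the supremum of the variances of the MA$(q)$ processes in (\ref{eq:h}). Thus the condition on $V$ asks only that the variance bound leave the pure MA processes unconstrained.

\begin{corollary}\label{cor:iff}
For $V>\binom{2q}q$, we have $R_n=\frac12(p+q)\log n+o(\log n)$ if and only if $p\le1$ or $q\le5$. Moreover, $\kappa(p,p)=p^2/8+O(p)$ as $p\to\infty$.
\end{corollary}

\begin{proof}[\bf Proof]
For $k\ge1$, the difference $k(2q-4k-1)-q$ increases with $q$. At $q=5$ it equals $-(k-1)(4k-5)\le0$, and at $k=1$ it equals $q-5$. This proves the first assertion. For the second, the maximum over $k$ is attained within distance $1$ of $(2p-1)/8$.
\end{proof}

\begin{exmp}
Some values of the constant are as follows.
\[
\begin{array}{c|ccccc}
(p,q)&(2,5)&(2,6)&(2,12)&(8,8)&(20,20)\\\hline
(p+q)/2&3.5&4&7&8&20\\
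\kappa(p,q)&3.5&4.5&10.5&11&57.5
\end{array}
\]
For ARMA$(2,6)$, the lower bound comes from $(1-B)^4\varepsilon_t$ plus one sinusoid. Its frequency lies in an interval of length of order $n^{-1}$ and can be estimated to within $n^{-11/2}$. This single parameter costs more than all eight parameters of a regular model.
\end{exmp}

\begin{remark}
If the AR roots are required to satisfy $1-|\alpha_i|>1/n$, then $\cN$ is empty for every cell. The proof then gives the upper bound with $(p+q)/2$ in place of $\kappa$, with no restriction on the MA roots.
\end{remark}

\begin{remark}
One forecaster attains the upper bound for all $n$ at once. Extend the optimal density for sample size $2^L$ to a law $Q_L$ on infinite sequences, and use the mixture $\sum_{L\ge1}Q_L/\{L(L+1)\}$. For $2^{L-1}<n\le2^L$, its pointwise regret is at most $R_{2^L}^*+\log\{L(L+1)\}$.
\end{remark}

\begin{remark}
We have not determined the term of order $\log\log n$, the exact constant for small $V$, or the analogue of $\kappa$ for multivariate processes.
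\end{remark}

\section{Application}\label{sec:6}

Let $v_t=v_t(h)$ be the mean squared error of the best predictor of $X_t$ from $X_0,\dots,X_{t-1}$ when $h$ is known. Rissanen's bound \cite{R84} for the accumulated excess squared error is $(p+q)\log n$. In the worst case over $\cA$, the excess is larger whenever $p\ge2$ and $q\ge6$.

\begin{theorem}\label{thm:square}
Let $V>\binom{2q}q$. For any predictors $\hat X_t=\hat X_t(X_0,\dots,X_{t-1})$, linear or not,
\[
\sup_{h\in\cA}\sum_{t=0}^{n-1}\bigl\{E_h[(X_t-\hat X_t)^2]-v_t(h)\bigr\}\ge2\kappa(p,q)\log n-C.
\]
For $p=q$, the coefficient of $\log n$ is $p^2/4+O(p)$.
\end{theorem}

\begin{proof}[\bf Proof]
Let $Q$ be the law under which $X_t$, given its past, is normal with mean $\hat X_t$ and variance $1$. Then
\[
2D(P_h\Vert Q)=\sum_{t<n}\bigl\{E_h[(X_t-\hat X_t)^2]-v_t\bigr\}+\sum_{t<n}(v_t-1-\log v_t).
\]
By Theorem \ref{thm:main}, it suffices to bound the last sum by $C$. We have $\Vert H_h^{-1}\Vert\le2^pn^q$ and $\Vert K_h\Vert\le Vn$. Proposition \ref{prop:rank} therefore gives
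\[
\sum_{t<n}\log v_t=\log\det\bigl(I_n+H_h^{-1}K_h(H_h^{-1})^\top\bigr)\le C\log(2n).
\]
The sequence $v_t$ is nonincreasing and lies in $[1,V]$, so $\log v_{n-1}\le Cn^{-1}\log(2n)$ for every $n$. Since $v-1-\log v\le C(\log v)^2$ on $[1,V]$, the sum is bounded.
\end{proof}

We do not claim a matching upper bound for squared error.

\appendix

\section{Proof of Proposition \ref{prop:point}}\label{app:A}

Put $N:=n+p+q$ and $\alpha_i:=0$ for $p<i\le N$. The Takenaka--Malmquist functions (see \cite{Wa})
\[
e_i(z):=\frac{(1-|\alpha_i|^2)^{1/2}}{1-\alpha_iz}\prod_{l<i}\frac{z-\bar\alpha_l}{1-\alpha_lz},\qquad1\le i\le N,
\]
are orthonormal in $L^2(\nu)$. They belong to the $N$-dimensional space of functions $F/a$ with $F$ a polynomial of degree less than $N$, so they form a basis of it. This space contains $uh$. On $\T$,
\[
\sum_{i=1}^N|e_i(\zeta)|^2=n+q+\sum_{i=1}^p\frac{1-|\alpha_i|^2}{|\zeta-\alpha_i|^2},
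\]
because the AR roots are invariant under conjugation. The Cauchy--Schwarz inequality gives (\ref{eq:point1}).

The reversed polynomial $\tilde u(z):=z^{n-1}u(1/z)$ has the same modulus as $u$ on $\T$. The Hardy space estimate for $\tilde uh$ gives
\[
|u(\zeta/r)h(r\zeta)|=r^{1-n}|\tilde u(r\bar\zeta)h(r\bar\zeta)|\le en^{1/2}\Vert uh\Vert_2,\qquad\zeta\in\T.
\]
By the maximum principle, $|u(z)h(r^2z)|\le en^{1/2}\Vert uh\Vert_2$ for $|z|\le1/r$. This disk contains $\{z:|z-\zeta|\le1/n\}$, on which $|h(r^2z)|\asymp|h(r\zeta)|$ by (\ref{eq:harnack}). Cauchy's estimate now gives (\ref{eq:point2}). \qed

\section{Proof of Lemma \ref{lem:split}}\label{app:B}

Fix a cell $\cC$, and put
\[
\Delta_i:=\eta\,n^{-3/2}|h_*(r\zeta_i^*)|,\qquad i\in\cN.
\]
By (\ref{eq:range}), we have $2^{-p}\eta n^{-q-3/2}\le\Delta_i\le1/n$ if $\eta_0$ is small. Conjugate indices have the same $\Delta_i$. We give each $h\in\cC$ three labels.

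\smallskip
(a) For $i\in\cN$, the first label is a point $\zeta_i\in\T$ within $\Delta_i$ of $\alpha_i/|\alpha_i|$. For a real root we take $\zeta_i=\alpha_i/|\alpha_i|$, which is $\pm1$. For $i\in\cN_+$, the direction $\alpha_i/|\alpha_i|$ is within $C/n$ of $\zeta_i^*$ by (\ref{eq:cell}). We may therefore choose $\zeta_i$ from a fixed set of at most $C/(n\Delta_i)$ points, and we put $\zeta_{\bar i}:=\overline{\zeta_i}$. This label has at most $C\eta^{-p}W(\cC)$ values.

\smallskip
(b) Given the first label, define the local scale
\[
s(x):=\min\Bigl\{(\delta(x)/n)^{1/2},\ \min_{i\in\cN}(|x-\zeta_i|+\Delta_i)\Bigr\},\qquad|x|\le1.
\]
This function is $1$-Lipschitz, and $s\le1/n$ on $\T$. The possible positions of $x_j$ in $\cC$ can be divided into at most $C\eta^{-2}\log(n/\eta)$ pieces, each of diameter at most $\eta$ times the infimum of $s$ on it. Indeed, the part where $s(x)=(\delta(x)/n)^{1/2}$ needs $C\eta^{-2}$ pieces, by (\ref{eq:cell}). The rest is covered by $C\log(n/\eta)$ sets on which $s(x)=|x-\zeta_i|+\Delta_i$, for some $i$, lies in a fixed dyadic interval. Each of these needs $C\eta^{-2}$ pieces. The second label records the piece of every root.

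\smallskip
(c) Let $U$ be the union of the arcs $\{\zeta\in\T:|\zeta-\zeta_i|\le2\Delta_i\}$, $i\in\cN$. Divide $U$ into disjoint Borel sets $U_i$, each contained in the corresponding arc and depending only on the first label. Put $\mu_i:=\int_{U_i}|h|^2d\nu$, which is at most $V$. The third label records the integer part of $\eta^{-1}\log(\mu_i+n^{-2q-1})$ for each $i\in\cN$. Each of these integers has at most $C\eta^{-1}\log n$ values.

\smallskip
The number of combinations of labels is as claimed. Let $h,h'\in\cC$ have the same labels. By (b),
\begin{equation}
|x_j-x_j'|\le\eta\min\{s(x_j),s(x_j')\},
\label{eq:close}
\end{equation}
which implies (\ref{eq:c1}). We shall prove that
\begin{equation}
\bigl|\Vert uh\Vert_2^2-\Vert uh'\Vert_2^2\bigr|\le C\eta^{1/2}\bigl(\Vert uh\Vert_2^2+\Vert uh'\Vert_2^2\bigr),\qquad u\in\R^n.
\label{eq:goal}
\end{equation}
For small $\eta_0$, this gives (\ref{eq:c2}) with $C\eta^{1/2}$ in place of $\eta$, and Theorem \ref{thm:compare} then proves the lemma.

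\smallskip
\emph{The complement of $U$.} We first show that
\begin{equation}
\max\{s(\alpha_i),s(\zeta)\}\le6|\zeta-\alpha_i|,\qquad\zeta\in\T\setminus U,\ 1\le i\le p.
\label{eq:sep}
\end{equation}
If $i\notin\cN$, then $s(\alpha_i)\le\delta(\alpha_i)=1-|\alpha_i|\le|\zeta-\alpha_i|$. If $i\in\cN$, then
\[
\Delta_i\le\bigl|\zeta-\alpha_i/|\alpha_i|\bigr|\le2|\zeta-\alpha_i|,
\]
so $s(\alpha_i)\le1-|\alpha_i|+2\Delta_i\le5|\zeta-\alpha_i|$. The Lipschitz property gives the bound for $s(\zeta)$, and (\ref{eq:sep}) follows. It also holds for $h'$. By (\ref{eq:point1}),
\begin{equation}
|u(\zeta)h(\zeta)|^2\le C\Vert uh\Vert_2^2/s(\zeta),\qquad\zeta\in\T\setminus U,
\label{eq:off}
\end{equation}
and likewise for $h'$.

Let $F_j:=\{\zeta\in\T\setminus U:|\zeta-\beta_j|<\eta^{1/2}s(\beta_j)\}$ and $F:=\bigcup_{j=1}^qF_j$. We have $\nu(F_j)\le C\eta^{1/2}s(\beta_j)$, and $s\ge s(\beta_j)/2$ on $F_j$. Hence (\ref{eq:off}) gives
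\[
\int_F|uh|^2d\nu\le C\eta^{1/2}\Vert uh\Vert_2^2,\qquad\int_F|uh'|^2d\nu\le C\eta^{1/2}\Vert uh'\Vert_2^2.
\]
Outside $U\cup F$, (\ref{eq:close}) and (\ref{eq:sep}) show that $|\zeta-x_j'|=\{1+O(\eta^{1/2})\}|\zeta-x_j|$ for every root. By (\ref{eq:mod}), $|h'|^2=\{1+O(\eta^{1/2})\}|h|^2$ there. Thus the contribution of $\T\setminus U$ satisfies (\ref{eq:goal}).

\smallskip
\emph{The sets $U_i$.} The arc containing $U_i$ lies within $C/n$ of $\zeta_i^*$. By (\ref{eq:point2}), (\ref{eq:harnack}) and (\ref{eq:cellmod}),
\[
|u(\zeta)-u(\zeta_i)|\le\frac{C\Delta_in^{3/2}}{|h_*(r\zeta_i^*)|}\Vert uh\Vert_2=C\eta\Vert uh\Vert_2,\qquad\zeta\in U_i.
\]
Since $\mu_i\le V$, Minkowski's inequality gives
\[
\Bigl|\Bigl(\int_{U_i}|uh|^2d\nu\Bigr)^{1/2}-\mu_i^{1/2}|u(\zeta_i)|\Bigr|\le C\eta\Vert uh\Vert_2.
\]
Consequently
\[
\mu_i|u(\zeta_i)|^2\le C\Vert uh\Vert_2^2,\qquad\Bigl|\int_{U_i}|uh|^2d\nu-\mu_i|u(\zeta_i)|^2\Bigr|\le C\eta\Vert uh\Vert_2^2,
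\]
and the same holds for $h'$. By (c), $|\mu_i-\mu_i'|\le2\eta(\mu_i+n^{-2q-1})$. Finally, $n^{-2q-1}|u(\zeta_i)|^2\le C\Vert uh\Vert_2^2$ by (\ref{eq:point2}) and (\ref{eq:range}). So the contribution of $U_i$ also satisfies (\ref{eq:goal}). \qed

\section{Proof of Lemma \ref{lem:count}}\label{app:C}

Here $x_1,\dots,x_{p+q}$ are the roots of the representative of a cell. For $t\in\{1,\dots,L\}$, call $j$ \emph{$t$-active} if $\delta(x_j)\le2^{-t}$. Join two $t$-active indices if $|x_j-x_l|\le2^{-t}$, and call the connected components the \emph{$t$-clusters}. Conjugation permutes them. The values of $t$ for which $j$ and $l$ lie in a common $t$-cluster form an initial segment of $\{1,\dots,L\}$. Let $t_{jl}$ be its length; in particular, $t_{jj}=l(x_j)$. A connecting chain has fewer than $p+q$ links, so
\begin{equation}
2^{-t_{jl}}\asymp\max\{\delta(x_j),\delta(x_l),|x_j-x_l|\}.
\label{eq:ultra}
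\end{equation}
The \emph{type} of the cell consists of the involution, the set of upper indices and the matrix $(t_{jl})$. It determines all clusters and the set $\cN_+$. There are at most $C(L+1)^{(p+q)^2}$ types, so it suffices to bound by $Cn^\kappa$ the total weight of the cells of one type.

\smallskip
\emph{The number of cells.} We choose the squares of the real and upper roots one at a time. A real root $x_j$ lies within $2^{-t_{jj}}$ of $\pm1$, so it has at most $C2^{(L-t_{jj})/2}$ possible squares.

For an upper index $j$, let $\tau_j$ be the maximum of $t_{jl}$, where $l$ runs over $\bar j$, the indices already treated, and their conjugates. Then $\tau_j\le t_{jj}$. By (\ref{eq:ultra}) and (\ref{eq:cell}), the root $x_j$ lies within $C2^{-\tau_j}$ of $\pm1$, or of a point determined by the earlier choices. It also lies within $2^{-t_{jj}}$ of $\T$. The squares that meet this region cover an area of at most $C2^{-\tau_j-t_{jj}}$, so there are at most $C2^{L-\tau_j}$ of them.

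The binary logarithm of the number of cells is therefore at most
\[
C+\sum_{t=1}^L\Bigl(\tfrac12\#\{j\text{ real}:t>t_{jj}\}+\#\{j\text{ upper}:t>\tau_j\}\Bigr).
\]
Suppose that an upper index $j$ with $t>\tau_j$ is $t$-active, with cluster $\Gamma$. Then $\Gamma\ne\bar\Gamma$, and $j$ is the first index treated in $\Gamma\cup\bar\Gamma$. Hence the $t$th summand is at most $\sigma_t/2+\pi_t$. Here $\sigma_t$ is the number of indices that are not $t$-active, and $\pi_t$ is the number of pairs $\{\Gamma,\bar\Gamma\}$ of distinct conjugate $t$-clusters.

\smallskip
\emph{The weight.} Let $p_\Gamma$ and $q_\Gamma$ be the numbers of AR and MA indices in a cluster $\Gamma$. An index $i\in\cN_+$ is $t$-active for every $t$; denote its cluster by $\Gamma(i,t)$. By (\ref{eq:ultra}),
\[
|\zeta_i^*-rx_j|\asymp|x_i-x_j|+1/n\asymp2^{-t_{ij}}.
\]
So (\ref{eq:mod}) gives
\[
\log_2W(\cC)\le C+\sum_{t=1}^L\sum_{i\in\cN_+}\bigl(\tfrac12+q_{\Gamma(i,t)}-p_{\Gamma(i,t)}\bigr).
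\]
Since $n=2^L$, it remains to prove that, for every $t$,
\begin{equation}
\frac{\sigma_t}2+\pi_t+\sum_{i\in\cN_+}\bigl(\tfrac12+q_{\Gamma(i,t)}-p_{\Gamma(i,t)}\bigr)\le\kappa.
\label{eq:level}
\end{equation}

\smallskip
\emph{The bound at one level.} Put $\psi(k,y):=(k-\frac12)(y-2k)-\frac32k$. Then (\ref{eq:kappa}) reads
\begin{equation}
\kappa=\frac{p+q}2+\max\Bigl\{0,\max_{1\le k\le p/2}\psi(k,q)\Bigr\}.
\label{eq:psi}
\end{equation}
Call each set $\Gamma\cup\bar\Gamma$ a \emph{block}. For a block, let $k$ be the number of its indices in $\cN_+$, and $y$ the number of its MA indices. The left-hand side of (\ref{eq:level}) equals $(p+q)/2$ plus one term $e$ for each block, given as follows.

If $\Gamma=\bar\Gamma$, then $p_\Gamma\ge2k$, $y=q_\Gamma$, and
\[
e=-\tfrac12(p_\Gamma+q_\Gamma)+k(\tfrac12+q_\Gamma-p_\Gamma)\le\psi(k,y).
\]
In particular, $e\le0$ for $k=0$.

If $\Gamma\ne\bar\Gamma$, then $p_\Gamma\ge k$, $y=2q_\Gamma$, and
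\[
e=1-p_\Gamma-q_\Gamma+k(\tfrac12+q_\Gamma-p_\Gamma).
\]
Again $e\le0$ for $k=0$, since $\Gamma$ is nonempty. For $k\ge1$, we have $e\le1-\frac32k+(k-1)(q_\Gamma-k)$. This is negative if $q_\Gamma\le k$. If $q_\Gamma>k$, it is at most $(2k-1)(q_\Gamma-k)-\frac32k=\psi(k,y)$.

Thus every block with $e>0$ has $k\ge1$ and $e\le\psi(k,y)$, which forces $y>2k$. If there are no such blocks, (\ref{eq:level}) holds. Otherwise, let $(k_1,y_1),(k_2,y_2),\dots$ be their parameters and put $k_0:=\sum_{l\ge1}k_l$. Then $1\le k_0\le p/2$ and $\sum_{l\ge1}y_l\le q$, so
\[
\sum_{l\ge1}\psi(k_l,y_l)\le(k_0-\tfrac12)\sum_{l\ge1}(y_l-2k_l)-\tfrac32k_0\le\psi(k_0,q).
\]
By (\ref{eq:psi}), this proves (\ref{eq:level}). \qed

\section{Proof of Theorem \ref{thm:main}}\label{app:D}

\subsection*{The upper bound}

Since $R_n^*$ is nondecreasing, we may assume that $n$ is a large power of $2$. Apply Theorem \ref{thm:entropy} with $\eta=1/\log n$. This gives at most $(\log n)^Cn^\kappa$ sets $\cA'$, and it suffices to show that
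\begin{equation}
\int\sup_{h\in\cA'}f_h(x)\,dx\le C
\label{eq:local}
\end{equation}
for each of them.

Apply Theorem \ref{thm:entropy} again with $\eta=n^{-2}$, and intersect the resulting sets with $\cA'$. This divides $\cA'$ into $N\le n^C$ nonempty parts, with representatives $h_1,\dots,h_N$. Let $g_j$ be the centered normal density with covariance matrix $(1+n^{-2})T_{h_j}$. On the $j$th part,
\[
(1-n^{-2})T_{h_j}\le T_h\le(1+n^{-2})T_{h_j},
\]
and hence $f_h\le2g_j$.

Put $f:=f_{h_1}$ and $\gamma:=\frac18\log n$. Fix $j$, and write the eigenvalues of $(1+n^{-2})T_{h_1}^{-1}T_{h_j}$ as $(1+y_l)^{-1}$, $1\le l\le n$. Since $\rho(h_j,h_1)\le1/\log n$, we have $\sum_ly_l^2\le9/(\log n)^2$ for large $n$. In particular, $|\gamma y_l|\le1/2$. Therefore
\[
\int g_j^\gamma f^{1-\gamma}dx=\prod_l\frac{(1+y_l)^{\gamma/2}}{(1+\gamma y_l)^{1/2}}\le\exp\Bigl(\frac{\gamma^2}2\sum_ly_l^2\Bigr)\le2.
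\]
By Jensen's inequality,
\[
\int\max_jg_j\,dx\le\Bigl(\sum_{j=1}^N\int(g_j/f)^\gamma f\,dx\Bigr)^{1/\gamma}\le(2N)^{1/\gamma}\le C.
\]
This proves (\ref{eq:local}).

\subsection*{Two tools for the lower bound}

Let $\theta$ be uniform on a box $\Theta\subset\R^d$, and let the law $P^\theta$ of the sample be a weak limit of laws $P_h$ with $h\in\cA$. Suppose that there are estimators with $E|\hat\theta_i-\theta_i|\le\epsilon_i$. Then
\begin{equation}
R_n\ge\log\mathrm{vol}(\Theta)-\sum_{i=1}^d\log(2e\epsilon_i).
\label{eq:info}
\end{equation}
Indeed, by lower semicontinuity, $\sup_hD(P_h\Vert Q)$ is at least the average of $D(P^\theta\Vert Q)$. This average is at least the mutual information between $\theta$ and the sample. The conditional entropy of $\theta$ given the sample is at most the sum of the entropies of the errors $\theta_i-\hat\theta_i$. A real random variable with absolute mean at most $\epsilon$ has entropy at most $\log(2e\epsilon)$, and (\ref{eq:info}) follows.

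Next, let $w_\vartheta$ be a family of spectral densities, jointly smooth in $\vartheta$ and the frequency, whose differential in $\vartheta$ is injective at $\vartheta_0$. Finitely many autocovariances then define an immersion at $\vartheta_0$, which is bi-Lipschitz on a small cube. The sample autocovariances of a Gaussian process with bounded spectral density have mean squared error $O(1/n)$. Hence, on this cube, the estimator that matches them most closely satisfies
\begin{equation}
E|\hat\vartheta-\vartheta|\le Cn^{-1/2}.
\label{eq:regular}
\end{equation}
This remains true if each observation is perturbed by a term of $L^2$ norm $O(1/n)$.

\subsection*{The regular lower bound}

Choose coprime $a,b$ of exact degrees $p,q$, with roots so small that $\Vert b/a\Vert_2^2<V$. Use their nonconstant coefficients as parameters. A variation $(\dot a,\dot b)$ changes $\log|h|^2$ by $2\,\mathrm{Re}(\dot b/b-\dot a/a)$. If this vanishes on $\T$, then $a\dot b=b\dot a$, since $\dot a(0)=\dot b(0)=0$. By coprimality, $\dot a$ and $\dot b$ are constant multiples of $a$ and $b$, so both vanish. Thus the differential is injective. By (\ref{eq:regular}) and (\ref{eq:info}),
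\begin{equation}
R_n\ge\tfrac12(p+q)\log n-C.
\label{eq:low1}
\end{equation}

\subsection*{The lower bound from spectral lines}

Let $1\le k\le p/2$ and $m:=q-2k\ge1$. We may assume that $n$ is large, and we put $\ell:=\lfloor n/(m+4k+1)\rfloor$. Fix disjoint compact intervals $J_1,\dots,J_k\subset(0,\pi)$ of positive length. The parameters are $\phi_i\in J_i$ and a vector $\vartheta$ in a small cube centered at $0\in\R^{p-2k}$. Put
\[
\omega_i:=\phi_i/\ell,\qquad a_\vartheta(z):=1+\sum_{l=1}^{p-2k}\vartheta_lz^l.
\]
Define a stationary Gaussian process $X$ by
\begin{equation}
a_\vartheta(B)X_t=(1-B)^m\varepsilon_t+\tau\sum_{i=1}^k(\xi_i\cos\omega_it+\xi_i'\sin\omega_it),
\label{eq:lines}
\end{equation}
where all the $\varepsilon_t,\xi_i,\xi_i'$ are independent standard normal variables. Since $\binom{2m}m<V$, we can choose $\tau>0$ and the cube, independently of $n$, so that $E[X_0^2]<V$.

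\smallskip
\emph{The law of $X$ is a limit of laws from $\cA$.} For $0<\varrho<1$, replace the $i$th sinusoid in (\ref{eq:lines}) by an independent Gaussian process with autocovariance $\varrho^{|t|}\cos\omega_it$. The spectral density of this process is the average of two Poisson kernels. Put
\[
d_\varrho(z):=\prod_{i=1}^k(1-2\varrho z\cos\omega_i+\varrho^2z^2).
\]
The spectral density of the modified right-hand side of (\ref{eq:lines}), multiplied by $|d_\varrho|^2$, is a strictly positive even trigonometric polynomial of degree at most $q$. By the Fej\'er--Riesz theorem, it equals $s_\varrho^2|b_\varrho|^2$ with $s_\varrho>0$ and $b_\varrho$ as in (\ref{eq:h}).

As $\varrho\uparrow1$, this polynomial converges to $|d_1(\zeta)(1-\zeta)^m|^2$, whose geometric mean on $\T$ is $1$. The Mahler measure is continuous on polynomials of bounded degree, so $s_\varrho\to1$. Hence the autocovariances of $h_\varrho:=b_\varrho/(d_\varrho a_\vartheta)$ converge to those of $X$, and $h_\varrho\in\cA$ for $\varrho$ close to $1$.

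\smallskip
\emph{Estimation of $\vartheta$.} We have
\[
X_t=\frac{(1-B)^m}{a_\vartheta(B)}\varepsilon_t+\sum_{i=1}^k\mathrm{Re}(A_ie^{\ii\omega_it}),\qquad|A_i|\asymp(\xi_i^2+\xi_i'^2)^{1/2}.
\]
The sinusoidal part of $(1-B)X_t$ has $L^2$ norm $O(1/n)$. The other part has spectral density $|1-\zeta|^{2m+2}/|a_\vartheta(\zeta)|^2$, whose differential at $\vartheta=0$ is
\[
\dot\vartheta\mapsto-2|1-\zeta|^{2m+2}\sum_l\dot\vartheta_l\,\mathrm{Re}\,\zeta^l.
\]
This map is injective, so (\ref{eq:regular}) holds if the cube is small enough.

\smallskip
\emph{Estimation of $\phi_i$.} Put $\Sigma(z):=1+z+\dots+z^{\ell-1}$. The $4k$ quantities
\[
Z_j:=\ell^{-m-1}\bigl(\Sigma(B)^{m+1}X\bigr)_{(m+1+j)\ell},\qquad0\le j<4k,
\]
depend only on $X_0,\dots,X_{n-1}$. They have the form
\[
Z_j=\sum_{i=1}^k\mathrm{Re}(\tilde A_ie^{\ii j\phi_i})+Y_j,\qquad
|\tilde A_i|=\Bigl|\frac{\sin(\phi_i/2)}{\ell\sin(\phi_i/(2\ell))}\Bigr|^{m+1}|A_i|\asymp|A_i|.
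\]
The noise $Y_j$ is obtained from $\varepsilon$ by the filter $\ell^{-m-1}(1-B^\ell)^m\Sigma(B)/a_\vartheta(B)$. Hence $E[Y_j^2]\le C\ell^{-2m-1}$, and the vector $Y$ is independent of the $A_i$.

Fit $k$ sinusoids to $(Z_j)$ by least squares, with arbitrary amplitudes and with frequencies $\hat\phi_i\in J_i$. The difference between the fitted and the true signal has Euclidean norm at most $2|Y|$. It is a linear combination of geometric sequences with the $4k$ ratios $e^{\pm\ii\phi_l}$ and $e^{\pm\ii\hat\phi_l}$.

Fix $i$. As in Prony's method and in \cite[Appendix A]{In}, apply to this difference the operators $(y_j)\mapsto(y_{j+1}-\lambda y_j)$, where $\lambda$ runs over the $4k-1$ ratios other than $e^{\ii\phi_i}$. Evaluating at $j=0$ gives
\[
|\tilde A_i|\prod_\lambda|e^{\ii\phi_i}-\lambda|\le C|Y|.
\]
All factors except $|e^{\ii\phi_i}-e^{\ii\hat\phi_i}|$ are bounded below, because the $J_l$ are disjoint compact subsets of $(0,\pi)$. Thus $|\hat\phi_i-\phi_i|\le C|Y|/|A_i|$. Since $E[(\xi_i^2+\xi_i'^2)^{-1/2}]<\infty$, independence gives
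\[
E|\hat\phi_i-\phi_i|\le Cn^{-m-1/2}.
\]

We now apply (\ref{eq:info}) with $\theta=(\vartheta,\phi_1,\dots,\phi_k)$ and obtain
\begin{equation}
R_n\ge\Bigl\{\frac{p-2k}2+k\Bigl(m+\frac12\Bigr)\Bigr\}\log n-C=\frac{p+k(2q-4k-1)}2\log n-C.
\label{eq:low2}
\end{equation}
Values of $k$ with $q-2k\le0$ do not affect the maximum in (\ref{eq:kappa}). Hence (\ref{eq:low1}) and (\ref{eq:low2}) give $R_n\ge\kappa\log n-C$. \qed

\end{document}
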